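# The three-dimensional Landau spectrum of spin-1/2 particles inside a magnetized relativistic star

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy levels of a charged spin-1/2 particle inside a static spherical star threaded by a strong magnetic field are determined in three dimensions. The density may be any smooth profile that does not increase outward, and no expansion in the strength of gravity is made. A single quantization rule is proved to give all the levels bound within the interior, with their multiplicities, in every angular-momentum sector. Its error, relative to the spacing of the vertical levels, is of the order of the magnetic length divided by the stellar radius. For the interior Schwarzschild solution, the next order is obtained in closed form, including the gravitational splitting of the two spin states. The consequences for the magnetization of neutron stars are discussed.

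## 1. Introduction

Landau quantization governs the charged matter of strongly magnetized neutron stars [1]. Such stars are also strongly curved, so one needs to know what becomes of the Landau levels in their gravitational field. After a perturbative study outside a spherical mass [2], Hammad, Landry and Sadeghi [3] posed this question for the Dirac equation in the interior Schwarzschild solution. They obtained energy levels by confining the particle to the equatorial plane and expanding to first order in $\lambda=2GM/R^3$, where $M$ and $R$ are the mass and radius of the star. They left vertical motion and nonuniform density as open problems. These restrictions matter: nothing holds a particle at the equator, and $\lambda R^2\approx0.4$ for a neutron star.

We know of no later work that lifts these restrictions. Dirac bound states in stellar metrics have been studied without a magnetic field [4], and Landau states in curved magnetic fields without gravity [5,6]. Recent work on the equation of state in a stellar metric, with a magnetic field [7] or without one [8], freezes the metric in small cells and does not give the levels. In mathematics, counting asymptotics are known for magnetic Dirac operators [9]. The closest result on individual eigenvalues is that of Helffer, Kordyukov, Raymond and Vũ Ngọc [10], which concerns the scalar magnetic Laplacian near a minimum of the field strength.

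Our aim is to find the three-dimensional spectrum with controlled errors. The separation into gyration, bounce and drift is classical [11]. The reduction of the lowest Landau level to two-dimensional fermions is also known [12], and decoupling by successive transformations is the standard strategy of Refs. [10,13]. Here we carry out the decoupling for every Landau level of the curved-spacetime Dirac equation, uniformly from the axis outward. We then prove that no level is lost or gained.

The paper is organized as follows. In Section 2, we write the Dirac equation in coordinates adapted to the field lines. In Section 3, we derive the quantization rule (3.12) and the closed formula (3.17), which are the main results. Section 4 treats nonuniform fields and deformed stars, and Section 5 gives applications. A summary and two technical appendices follow.

## 2. Curved-Spacetime Dirac Equation in Field-Line Coordinates

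We set $\hbar=c=1$, $\rho=r\sin\theta$ and $z=r\cos\theta$. The metric and vector potential are those of Ref. [3]:

$$
ds^2=-\mathcal A^2dt^2+\mathcal B^2dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad A_\phi=\tfrac12B\rho^2. \tag{2.1}
$$

Write $\mathcal B^{-2}=1-2G\mathcal M(r)/r$. We make two assumptions.

1. The functions $\mathcal A$ and $\mathcal B$ are Lipschitz and lie between positive constants.
2. For $r<r_*$, they are smooth functions of $r^2$, with $d\mathcal A/d(r^2)>0$, and $\mathcal M/r^3$ is bounded, nonnegative and nonincreasing.

These hold with $r_*=R$ for a regular fluid star with nonnegative pressure and a smooth, positive, nonincreasing density. If the metric is smooth across the surface, one may take $r_*=\infty$.

The particle has mass $m>0$ and charge $e<0$. Define

$$
q=|e|B,\qquad h=\frac1{R\sqrt q},\qquad \mu=\frac m{\sqrt q}. \tag{2.2}
$$

The only small parameter is $h$, the magnetic length divided by $R$. All estimates refer to $h\to0$, with the metric fixed as a function of $r/R$ and with $\mu$ in a compact subset of $(0,\infty)$. The motion is therefore fully relativistic. In the derivations we set $R=1$. We denote by $H$ the Hamiltonian multiplied by $h$, and its eigenvalues by $\varepsilon=hE$.

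After the conformal rescaling $\psi=\mathcal A^{-3/2}\tilde\psi$, the Hamiltonian is $\mathcal D+\beta m\mathcal A$. Here $\mathcal D$ is the minimally coupled massless Dirac operator of the optical metric, which is the spatial metric divided by $\mathcal A^2$. The Hamiltonian is essentially self-adjoint because the optical metric is complete.

The field lines are the lines of constant $\rho$ and $\phi$. They are orthogonal to the level surfaces of

$$
\tau=z\exp\int_0^r\frac{\mathcal B^2-1}{r'}\,dr',
$$

since $\nabla\rho\cdot\nabla\tau=\tau\sin\theta/r-\tau\sin\theta/r=0$. Moreover, $\partial\tau/\partial z>0$ at fixed $\rho$. The optical metric therefore takes the form

$$
\frac{d\rho^2}{c_1^2}+\frac{\rho^2d\phi^2}{c_2^2}+\frac{d\tau^2}{c_3^2}. \tag{2.3}
$$

For $r<r_*$, the $c_i$ are smooth positive functions of $(\rho^2,\tau)$, even in $\tau$, with $c_1=c_2$ on the axis. Explicitly,

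$$
c_1=\mathcal A\mathcal C,\qquad c_2=\mathcal A,\qquad \mathcal C=|\nabla\rho|=\sqrt{1-\frac{2G\mathcal M\rho^2}{r^3}}. \tag{2.4}
$$

A static observer measures the field strength $B\mathcal C$. The proper length along a field line is $dl=\mathcal B\mathcal C\,dz$.

Let the conserved angular momentum be $J=-\ell-\frac12$, with $\ell\in\mathbb Z$. Use the diagonal tetrad of (2.3), and absorb the square root of the volume element into the spinor. In the sector $\ell$, the Hamiltonian on $L^2(d\rho\,d\tau)$ is then exactly

$$
H=\alpha_1\mathcal L[c_1\partial_\rho]+\alpha_2\frac{c_2\Delta}{2h\rho}+\alpha_3\mathcal L[c_3\partial_\tau]+\beta\mu\mathcal A, \tag{2.5}
$$

where

$$
\mathcal L[X]=-ih\left(X+\tfrac12\operatorname{div}X\right),\qquad \Delta=\rho^2-\rho_\ell^2,\qquad \rho_\ell^2=\frac{2\ell+1}{q}. \tag{2.6}
$$

The operator $\mathcal L[X]$ keeps its form under unitary changes of coordinates. With $\Sigma_3=-i\alpha_1\alpha_2$, the Hamiltonian commutes with the reflection $\mathcal R$, which sends $\tau\to-\tau$ and multiplies by $\beta\Sigma_3$.

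We call $\Delta=0$ the guiding line. For $\ell<0$, we continue the coefficients smoothly to slightly negative $\rho^2$. Only bounded negative values of $\ell$ will occur, for which $\rho_\ell^2=O(h^2)$, so the choice of continuation is immaterial.

## 3. The Quantized Energy Levels

### 3.1 Separation of the Landau Index

Fix radii $r_1<r_2<r_*$. We work in a tube $|\Delta|<\delta_0$, $r<r_2$, where $\delta_0$ is small but independent of $h$ and $\ell$.

Let $\xi(\tau)$ be the optical length along the guiding line, measured from the equator. Since $c_1=c_2$ on the axis, we may write $\sqrt{c_2/c_1}=1+\rho^2\gamma_0(\rho^2,\tau)$ with $\gamma_0$ smooth. Put $\gamma=\gamma_0(\rho_\ell^2,\tau)$ and introduce a new radial coordinate $y$ by

$$
y=w\rho,\qquad w^2=1+\gamma\Delta,\qquad \tilde\Delta\equiv y^2-\rho_\ell^2=(1+\gamma\rho^2)\Delta. \tag{3.1}
$$

This change is regular on the axis. It gives

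$$
c_1\partial_\rho=c_y\partial_y,\qquad c_y=\frac{c_1(w^2+\gamma\rho^2)}{w},\qquad c_3\partial_\tau=f\partial_\xi+g_2\tilde\Delta\,y\partial_y,
$$

where $f$ and $g_2$ are smooth and $g_2$ is odd in $\xi$. On the guiding line, $f=1$ and $c_y=\sqrt b$, where $b(\xi)=c_1c_2=\mathcal A^2\mathcal C$.

For the magnetic term, we have

$$
\frac{c_2\Delta}{\rho}-\frac{c_y\tilde\Delta}{y}=\frac{c_1\Delta}{wy}\left[(1+\gamma_0\rho^2)^2w^2-(w^2+\gamma\rho^2)(1+\gamma\rho^2)\right].
$$

If $\gamma_0$ is replaced by $\gamma$, the bracket equals $(1+\gamma\rho^2)\gamma^2\rho^2\Delta$. Since $\gamma_0-\gamma$ is divisible by $\Delta$, the full bracket is $\rho^2\Delta$ times a smooth function. The difference above is thus $2g_1y\tilde\Delta^2$, with $g_1$ smooth in $(y^2,\xi)$.

Now set $\mathbf y=(y\cos\phi,y\sin\phi)$ and multiply the spinor by $(2\pi y)^{-1/2}e^{i(J-\Sigma_3/2)\phi}$. Introduce the flat-space operators

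$$
\boldsymbol\Pi=-ih\nabla_{\mathbf y}+\frac{(-y_2,y_1)}{2h},\qquad p=-ih\partial_\xi,\qquad D=\alpha_1\Pi_1+\alpha_2\Pi_2,
$$

$$
Y=\mathbf y\cdot\boldsymbol\Pi-ih,\qquad Z=2\,\mathbf y\times\boldsymbol\Pi+h\Sigma_3.
$$

Because $hZ=y^2+2h^2J$, we have in the sector $\ell$ the exact identity

$$
\tilde\Delta=hZ. \tag{3.2}
$$

Equation (2.5) becomes

$$
H=\tfrac12\{c_y,D\}+\tfrac12\alpha_3\{f,p\}+\beta\mu\mathcal A+g_1\tilde\Delta\,(\mathbf y\times\boldsymbol\alpha)Z+\tfrac12\alpha_3\{g_2\tilde\Delta,Y\}. \tag{3.3}
$$

Freezing the coefficients on the guiding line, where we write $\mathfrak m(\xi)=\mu\mathcal A$, gives

$$
H_0=\sqrt{b(\xi)}\,D+\alpha_3p+\beta\,\mathfrak m(\xi). \tag{3.4}
$$

Beyond the tube, we extend $b$ and $\mathfrak m$ smoothly and evenly, keeping them nondecreasing in $|\xi|$ and eventually constant.

The operator $a=(\Pi_1-i\Pi_2)/\sqrt2$ obeys $[a,a^\dagger]=1$, and

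$$
D^2=2\hat n,\qquad \hat n=a^\dagger a+\tfrac12(1+\Sigma_3),\qquad [H_0,\hat n]=0. \tag{3.5}
$$

As in flat space, the eigenvalues of $\hat n$ in the sector $\ell$ are the integers $n\ge\max(0,-\ell)$. The transverse eigenspace has dimension four for $n\ge1$ and dimension two for $n=0$.

To compare $H$ with $H_0$, call an operator *admissible* if it is a finite sum of monomials

$$
F\,\Gamma\,(a^\dagger)^ia^jp^l,\qquad [\tfrac12\Sigma_3,\Gamma]=d_\Gamma\Gamma.
$$

Here $\Gamma$ is a constant matrix, and $F$ is smooth in $(\mathbf y,\xi,\rho_\ell^2)$ and polynomial in $h$. The *weight* of the monomial is $d=i-j+d_\Gamma$. In operator identities, $O(h^N)$ means $h^N$ times an admissible operator.

Commuting $a$, $a^\dagger$ or $p$ with a coefficient costs a factor $h$. Weights therefore add under multiplication, up to $O(h)$, and an operator $V_d$ of weight $d$ satisfies $[\hat n,V_d]=dV_d+O(h)$. We need three facts.

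**(a) The first-order perturbation has no part of weight zero.** By (3.2) and (3.3), $H=H_0+hV+O(h^2)$ in the sector. The operator $V$ is a combination, with smooth coefficients, of

$$
\{Z,D\},\qquad Z\alpha_3p,\qquad Z\beta,\qquad (\mathbf y\times\boldsymbol\alpha)Z^2,\qquad \alpha_3\{Z,Y\}.
$$

The operators $D$, $\alpha_3$ and $\beta$ have weight zero. Up to $O(h)$, the operators $Z$ and $\mathbf y\times\boldsymbol\alpha$ have weights $\pm1$. The first four terms thus have odd weights. For the last term, use

$$
i\{Y,Z\}=(Y+\tfrac i2Z)^2-(Y-\tfrac i2Z)^2,\qquad Y+\tfrac i2Z=\sqrt2\,(y_1-iy_2)a^\dagger+O(h).
$$

Its weights are $\pm2$.

**(b) Every term of nonzero weight is a commutator with $H_0$, up to $O(h)$.** We have $H_0^2=p^2+2b\hat n+\mathfrak m^2+O(h)$. Hence

$$
\left[H_0,\frac{\{H_0,V_d\}}{2db}\right]=\frac{[H_0^2,V_d]}{2db}+O(h)=V_d+O(h). \tag{3.6}
$$

**(c) Coefficients of weight zero can be frozen.** If an admissible operator commutes with $J$, the coefficients of its weight-zero part are rotation invariant. They are therefore smooth functions of $(y^2,\xi)$. By (3.2), evaluating them on the guiding line changes the operator by $O(h)$ in the sector. The frozen operator commutes exactly with $\hat n$.

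Suppose now that the first remaining perturbation is $h^l\sum_dV_d$, which we may take to be symmetric and to commute with $J$ and $\mathcal R$. Let $S_l$ be the antisymmetric part of $\sum_{d\ne0}\{H_0,V_d\}/(2db)$. This sum is already antisymmetric up to $O(h)$. By (3.6), the conjugation $H\mapsto e^{h^lS_l}He^{-h^lS_l}$ removes all nonzero weights at order $h^l$. By (c), what remains can be frozen at the cost of a term of order $h^{l+1}$. By (a), nothing remains at order $h$.

Iterating and truncating the exponential series gives, for every $N$, a differential operator $\mathcal T=1+O(h)$ such that in the sector

$$
H\mathcal T=\mathcal T(H_0+h^2W)+O(h^N),\qquad \mathcal T^\dagger\mathcal T=1+O(h^N). \tag{3.7}
$$

The operator $W$ is symmetric and admissible. Its coefficients do not depend on $\mathbf y$, and it commutes with $\hat n$ and $\mathcal R$.

In Appendix A, we turn this local identity into a statement about spectra. The positive eigenvalues of $H$ and $H_0$ up to $\mu\mathcal A(r_1)$ are in one-to-one ordered correspondence, with differences $O(h^2)$, uniformly in $\ell$.

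### 3.2 The Quantization Rule

For $n\ge1$, the matrices $\alpha_3$, $\beta$ and $D/\sqrt{2n}$ are anticommuting involutions on a four-dimensional space. Their product is traceless, because it anticommutes with $\Sigma_3$. The operator $H_0$ therefore splits into the two blocks

$$
\sigma_3p+\sigma_1\mathfrak m\pm\sigma_2\sqrt{2nb}. \tag{3.8}
$$

For $n=0$, there is a single block.

Write $\mathfrak m+i\sqrt{2nb}=Ue^{i\vartheta}$. A rotation about $\sigma_3$ turns (3.8) into $\sigma_3p+\sigma_1U+hv$, where $v=\mp\vartheta'/2$ is odd in $\xi$ and

$$
U^2=\mathcal A^2(\mu^2+2n\mathcal C). \tag{3.9}
$$

By assumption 2, $\mathcal A$ increases and $\mathcal C$ does not decrease as one leaves the equator along a field line. Thus $U$ is a single nondegenerate well for every $n$.

In a suitable constant basis, the eigenvalue equations are

$$
(U+h\partial_\xi)F_2=(\varepsilon-hv)F_1,\qquad (U-h\partial_\xi)F_1=(\varepsilon-hv)F_2.
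$$

Set $d\tilde\xi=(1-hv/\varepsilon)\,d\xi$ and $\tilde U=U/(1-hv/\varepsilon)$. The system is then equivalent to

$$
\left(-h^2\partial_{\tilde\xi}^2+\mathcal V\right)F_1=\varepsilon^2F_1,\qquad \mathcal V=\tilde U^2+h\,\partial_{\tilde\xi}\tilde U. \tag{3.10}
$$

We use the Bohr–Sommerfeld theorem [14,15] in the following form. Suppose that a smooth potential $\mathcal V$ has a compact sublevel set whose only critical point is a nondegenerate minimum. At energies bounded away from the top of that set, the eigenvalues $\Lambda_0<\Lambda_1<\cdots$ of $-h^2\partial^2+\mathcal V$ obey

$$
\int\sqrt{(\Lambda_k-\mathcal V)_+}\;d\tilde\xi=\pi h\left(k+\tfrac12\right)+O(h^2). \tag{3.11}
$$

The estimate is uniform down to $k=0$ and over compact smooth families of such potentials.

Replace $h$ by an independent parameter $\nu$ in the definition of $\mathcal V$. Since $U$ is even and $v$ is odd, the potentials at $\nu$ and $-\nu$ are mirror images. The energy at a given action is therefore a smooth even function of $\nu$. Setting $\nu=0$ instead of $\nu=h$ changes it by only $O(h^2)$.

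The dependence of $\mathcal V$, and hence of $\Lambda_k$, on $\varepsilon$ has Lipschitz constant $O(h)$. The equation $\varepsilon^2=\Lambda_k(\varepsilon)$ thus has exactly one root for each $k$ in the range considered. Using $d\xi=\mathcal B\mathcal C\,dz/\mathcal A$, we arrive at

$$
\boxed{\;\int_{-z_0}^{z_0}\sqrt{\frac{E^2}{\mathcal A^2}-m^2-2n|e|B\,\mathcal C}\;\;\mathcal B\,\mathcal C\,dz=\pi\left(k+\frac12\right).\;} \tag{3.12}
$$

The integral runs along $\rho^2=\rho_\ell^2$ between the turning points $\pm z_0$. Together with Appendix A, this proves the following statement.

**Result 1.** *Under assumptions 1 and 2, fix $r_1<r_*$. There are constants $C$ and $h_0$, independent of $\ell$, such that the following holds for $h<h_0$. In each sector $\ell$, the energy spectrum in $[0,m\mathcal A(r_1)]$ is discrete. List the positive eigenvalues in increasing order, with multiplicity. List likewise the roots of (3.12) with $n\ge\max(0,-\ell)$ and $k\ge0$, counting each once for $n=0$ and twice for $n\ge1$. Whenever the $i$-th entry of either list is at most $m\mathcal A(r_1)$, the two $i$-th entries differ by at most $Ch/R$.*

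Consecutive values of $k$ are separated by an energy of order $1/R$, so the rule resolves the individual vertical levels. It includes $k$ of order $1/h$, where the particle crosses a large part of the star. It also includes $\ell$ of order $1/h^2$, where the particle is far from the axis.

At higher energies, a particle may be able to escape along the field in a lower Landau level. The rule then describes long-lived states. To see this, fix any $n$ and any root of (3.12) with turning points in $r\le r_1$. On $\hat n=n$, cut $W$ off symmetrically in $(\xi,p)$ outside a neighborhood of the classical orbit. Then $h^2W$ is a bounded perturbation, which moves the eigenvalues by $O(h^2)$.

By semiclassical ellipticity [16], the perturbed eigenfunctions and their derivatives are $O(h^\infty)$ away from the orbit in phase space. The cutoff in $W$ therefore costs only $O(h^\infty)$. Cutting these eigenfunctions off to the tube and applying (3.7) gives, for every $N$, a normalized state $\psi$ with

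$$
\|\psi(t)-e^{-iEt}\psi(0)\|\le C_Nh^N\,|t|/R, \tag{3.13}
$$

where $E$ is within $O(h/R)$ of the chosen root. We call such a level quasi-stationary.

### 3.3 Fine Structure in the Interior Schwarzschild Solution

For uniform density,

$$
\mathcal A=\eta-\tfrac12\sqrt{1-\lambda r^2},\qquad \mathcal B=\frac1{\sqrt{1-\lambda r^2}},\qquad \eta=\tfrac32\sqrt{1-\lambda R^2}>\tfrac12.
$$

The function $\mathcal C$ is now constant along each field line. Define

$$
\mathcal C_\ell=\sqrt{1-\lambda\rho_\ell^2},\quad \mathcal A_\ell=\eta-\frac{\mathcal C_\ell}2,\quad q_\ell=q\,\mathcal C_\ell,\quad m_n=\sqrt{m^2+2nq_\ell},\quad \Omega^2=\frac{\lambda\mathcal A_\ell}{2\mathcal C_\ell}. \tag{3.14}
$$

We keep $n$ and $k$ fixed and allow any $\rho_\ell^2\le r_1^2<R^2$. We first compute the eigenvalue of $H_0$, and then the correction due to $W$.

Along the guiding line,

$$
\left(\frac{d\mathcal A}{d\xi}\right)^2=\lambda\mathcal A^2\left[\frac14-\frac{(\eta-\mathcal A)^2}{\mathcal C_\ell^2}\right].
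$$

It follows that

$$
\frac{\mathcal A}{\mathcal A_\ell}=1+\frac{\Omega^2\xi^2}{2}+\left(5-\frac{2\eta}{\mathcal C_\ell}\right)\frac{\Omega^4\xi^4}{24}+O(\xi^6).
$$

The angle $\vartheta$ is constant, so (3.10) has the potential $U^2+hU'$ with $U=hm_n\mathcal A$. In the expansion about the harmonic oscillator, the linear term shifts $E^2$ by $-\Omega^2/4$. The quartic term shifts it by $(k^2+k+\frac12)\,\Omega^2\,[1-\eta/(4\mathcal C_\ell)]$. Odd powers of $h^{1/2}$ vanish by parity. The energy obtained from $H_0$ is therefore

$$
\mathcal A_\ell m_n+\left(k+\tfrac12\right)\Omega-\frac{\lambda\eta\,(k^2+k+\frac12)}{16\,m_n\mathcal C_\ell^2}+O(h^2). \tag{3.15}
$$

Let $u_s$ be the normalized positive-energy eigenvector of $\beta\mu+\sqrt{\mathcal C_\ell}\,D$ with $\hat n=n$ and $\beta\Sigma_3u_s=su_s$. Here $s=\pm1$ for $n\ge1$, and $s=-1$ for $n=0$. The eigenfunctions of $H_0$ have the form

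$$
F(\xi)\,u_s+\frac{pF}{\varepsilon+U}\,\alpha_3u_s.
$$

The function $F$ has parity $(-1)^k$ and width $O(h^{1/2})$. The second coefficient has the opposite parity and norm $O(h^{1/2})$.

These eigenfunctions have reflection parity $\mathcal R=s(-1)^k$. At fixed $n$ and $\mathcal R$, the levels are therefore simple, with gaps of order $h$. First-order perturbation theory for $h^2W$, cut off evenly as above, then has error $O(h^3)$. In the expectation value of $W$, the terms of order $h^{1/2}$ vanish by parity. The shift of $\varepsilon$ is thus

$$
h^2\langle u_s|W(0,0)|u_s\rangle+O(h^3), \tag{3.16}
$$

where $W(0,0)$ is the leading symbol of $W$ at $\xi=p=0$. This matrix element is computed in Appendix B. Adding it to (3.15) gives

$$
\boxed{\begin{aligned}
E_{n\ell ks}={}&\mathcal A_\ell m_n+\left(k+\tfrac12\right)\Omega
-\frac{s\lambda m}{8q_\ell}\left(\frac1{\mathcal C_\ell}+\mathcal C_\ell-\frac{\lambda\rho_\ell^2}{\mathcal A_\ell}\right)\\
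&+\frac{n\lambda m_n}{4q_\ell}\left(\frac3{\mathcal C_\ell}+\mathcal C_\ell-\frac{3\lambda\rho_\ell^2}{2\mathcal A_\ell}\right)
-\frac{\lambda^2\rho_\ell^2m_n^3}{8\mathcal A_\ell q_\ell^2}\\
&-\frac{\lambda}{16\,m_n\mathcal C_\ell^2}\left[4n^2\mathcal A_\ell(3+\mathcal C_\ell^2)+\eta\left(k^2+k+\tfrac12\right)\right]+O\!\left(\frac{h^2}R\right).
\end{aligned}} \tag{3.17}
$$

**Result 2.** *In the interior Schwarzschild solution, fix $n$, $k$ and $r_1<R$. For small $h$, every $\ell\ge-n$ with $\rho_\ell^2\le r_1^2$ and every allowed $s$, there is a level of reflection parity $s(-1)^k$ at the energy (3.17). The remainder is uniform in $\ell$. The level is a true eigenvalue if it lies below $m\mathcal A(r_1)$. In all cases it is quasi-stationary in the sense of (3.13).*

The first term of (3.17) is of order $1/(hR)$, the second is of order $1/R$, and the other displayed terms are of order $h/R$. Each coefficient is exact in the compactness. Setting $M=0$ in the formula leaves the flat-space value $\sqrt{m^2+2n|e|B}$.

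Since $\Omega^2=\mathcal A\mathcal A'/r$ at $r=\rho_\ell$, the vertical quantum is the Keplerian frequency. It is the same for every mass, spin and Landau index at a given radius. This term is proportional to $\sqrt\lambda$ and is absent from the strong-field formula of Ref. [3, Section 3.1]. At fixed $\ell$, it exceeds all terms linear in $\lambda$ by a factor of order $1/h$, even for $k=0$.

For $n\ge1$, gravity splits the spin doublet by

$$
E_{n\ell k,-}-E_{n\ell k,+}=\frac{\lambda m}{4q_\ell}\left(\frac1{\mathcal C_\ell}+\mathcal C_\ell-\frac{\lambda\rho_\ell^2}{\mathcal A_\ell}\right)+O\!\left(\frac{h^2}R\right). \tag{3.18}
$$

At this order, the splitting depends on neither $n$ nor $k$. Near the axis it equals $GMm/(|e|BR^3)$.

## 4. Refinements and Prospective Extensions

Reference [3] also raised the questions of a nonuniform magnetic field and of the curvature that the field produces. The proof of Result 1 extends to both. Spherical symmetry was used only to establish the form (2.3), the confinement and the single-well property.

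Consider any static, axisymmetric and reflection-symmetric spacetime with a complete optical metric and a Lipschitz lapse $\mathcal A$ bounded away from zero. Let it carry a poloidal field of fixed shape with the same symmetries, and *define* $\rho$ through $A_\phi=\frac12B\rho^2$. Suppose that a compact set $\{\mathcal A\le\mathcal A_*\}$ has a neighborhood covered by coordinates of the form (2.3). Suppose also that each field line meeting this set does so in one segment, on which $\mathcal A^2(m^2+2n|e|B_{\rm loc})$ is a single nondegenerate well for every $n$. Here $B_{\rm loc}=Bc_1c_2/\mathcal A^2$ is the locally measured field.

The same proof, with sublevel sets of $\mathcal A$ in place of balls, gives Result 1 up to any energy $m\mathcal A_1<m\mathcal A_*$. The rule becomes

$$
\int\sqrt{\frac{E^2}{\mathcal A^2}-m^2-2n|e|B_{\rm loc}}\;dl=\pi\left(k+\frac12\right). \tag{4.1}
$$

Einstein's equations are not used, so the metric may include the deformation caused by the field.

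Some limitations remain. The error constants are not computed explicitly, and we do not claim uniformity as $\mu\to0$, $\mu\to\infty$ or $n\to\infty$. The regime $h\gtrsim1$ is not covered. Rotation, toroidal fields, electrostatic fields and anomalous magnetic moments are not included.

## 5. Applications

### 5.1 Inside a Neutron Star

Take $M=1.4M_\odot$, $R=10$ km and $B=10^{15}$ G. Then $h\approx8\times10^{-18}$. The redshift factor rises from $0.65$ at the center to $0.77$ at the surface, so gravity spreads each Landau level into a broad band. Near the axis, $\Omega\approx1.1\times10^4\ {\rm s}^{-1}$.

Because Result 1 accounts for every level, we may sum over the spectrum. Consider a gravitationally bound ideal gas at zero temperature, with Fermi energy $E_F\le m\mathcal A(r_1)$. Its grand potential is $\mathcal G=-\sum(E_F-E)_+$, where the sum runs over positive levels. We make three replacements, each of which costs $O(h^{-2}/R)$.

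1. We replace the $O(h^{-3})$ occupied levels by the roots of (3.12), with an error $O(h/R)$ for each.
2. We replace the sum over $k$ by an integral. The derivative of the summand has total variation $O(1/R)$, so the midpoint rule has error $O(1/R)$ for each of the $O(h^{-2})$ pairs $(n,\ell)$.
3. We replace the sum over $\ell$ by $\int q\rho\,d\rho$. The summand has size and total variation $O(h^{-2}/R)$.

With the proper volume element $dV=2\pi\mathcal B\rho\,d\rho\,dz$, the outcome is

$$
\mathcal G=-\int\mathcal A\;P\!\left(\frac{E_F}{\mathcal A},\,B\mathcal C\right)dV+O\!\left(\frac1{h^2R}\right), \tag{5.1}
$$

$$
P(\mu_F,B)=\frac{|e|B}{2\pi^2}\sum_{n\ge0}(2-\delta_{n0})\int_0^{\mu_F}\sqrt{(\epsilon^2-m^2-2n|e|B)_+}\;d\epsilon.
$$

The function $P$ is the flat-space Landau pressure [1]. The leading term of (5.1) is the one expected from local-cell reasoning [8]. It is of order $h^{-4}/R$, so we have derived it from the spectrum with relative error $O(h^2)$.

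The estimate is uniform in $\mu$, so it also controls the response to changes of the field with $\delta B/B\gg h^2$. On these scales, the magnetic response follows from the flat-space magnetization $\partial P/\partial B$, evaluated at the local field and the redshifted Fermi energy. This holds throughout the bound gas and at any allowed compactness.

### 5.2 At a Laboratory Level

Inside a Newtonian sphere, the potential is harmonic with $\Omega^2=GM/R^3$, and the Pauli equation is exactly solvable. This provides an independent check of (3.17). Put $\omega_c=|e|B/m$. Measured from the rest energy at the center, the Fock–Darwin levels [17] in our labeling are

$$
n\omega_c+\left(k+\tfrac12\right)\Omega+\left(2n+\ell+\tfrac{1-s}2\right)\omega_-,\qquad
\omega_-=\sqrt{\Omega^2+\tfrac14\omega_c^2}-\tfrac12\omega_c.
$$

The Newtonian limit of (3.17) is

$$
n\omega_c+\left(k+\tfrac12\right)\Omega+\left(2n+\ell+\tfrac{1-s}2\right)\frac{\Omega^2}{\omega_c}-\left(\ell+\tfrac12\right)\frac{\Omega^4}{\omega_c^3}.
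$$

Since $\omega_-=\Omega^2/\omega_c-\Omega^4/\omega_c^3+\cdots$, the two expressions agree to the order retained, including for $\ell$ of order $h^{-2}$.

For a lead sphere, $\Omega\approx1.8\times10^{-3}\ {\rm s}^{-1}$. The vertical ground state of an otherwise free electron then has a width of about $25$ cm. Gravity alone therefore does not produce planar motion in the laboratory.

## 6. Summary

We have determined the Landau spectrum of a Dirac particle inside a relativistic star without restricting it to the equator, expanding in the compactness or assuming uniform density. The rule (3.12) gives all the levels bound within the interior, with the correct multiplicities and an error $O(h/R)$. It also gives long-lived levels at higher energies.

For the interior Schwarzschild solution, formula (3.17) reduces the error to $O(h^2/R)$ at fixed Landau and vertical indices. It exhibits a vertical ladder at the Keplerian frequency and the spin splitting (3.18). Summing over the spectrum yields the local flat-space thermodynamics with relative error $O(h^2)$.

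## Appendix A. Comparison of the Spectra

Let $\mathsf P$ be the spectral projector of $H$ in the sector $\ell$ onto $[-\varepsilon_1,\varepsilon_1]$, where $\varepsilon_1=\mu\mathcal A(r_1)$. All cutoffs below are smooth and axisymmetric, with uniformly bounded derivatives, and $\tilde\chi$ equals one near the support of $\chi$. Since $[H,\chi]=O(h)$,

$$
\|H\chi\mathsf P\|\le\varepsilon_1\|\chi\mathsf P\|+Ch\|\tilde\chi\mathsf P\|. \tag{A.1}
$$

**Confinement by gravity.** The matrix $\beta$ anticommutes with $\mathcal D$, so

$$
\|H\varphi\|^2\ge\|\mu\mathcal A\varphi\|^2-Ch\|\varphi\|^2.
$$

The lapse of a star does not decrease outward; we take this as part of assumption 2 also for $r\ge r_*$. If $\chi$ is supported in $r\ge r_1+\delta$, then $\mu\mathcal A$ exceeds $\varepsilon_1$ there by a fixed amount. Equation (A.1) gives $\|\chi\mathsf P\|\le Ch\|\tilde\chi\mathsf P\|$. Iterating with nested cutoffs yields $\|\chi\mathsf P\|=O(h^\infty)$.

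**Confinement to the guiding line.** For $\varphi$ supported in $r\le r_2$, the Lichnerowicz formula bounds the gauge-covariant derivative:

$$
\|h\nabla^A\varphi\|\le C(\|H\varphi\|+\|\varphi\|).
$$

The constant is uniform because $h^2q=1$. In the sector, $-ih\nabla^A_{\partial_\phi}=\Delta/(2h)+O(h)$. If $\chi$ is also supported in $|\Delta|\ge\delta$, we again obtain $\|\chi\mathsf P\|\le Ch\|\tilde\chi\mathsf P\|$, and hence $\|\chi\mathsf P\|=O(h^\infty)$.

In particular, $\mathsf P=0$ if $\rho_\ell^2$ lies outside a fixed neighborhood of $[0,r_1^2]$. Such sectors also contribute no roots of (3.12) in the energy range of Result 1.

**Higher derivatives.** Let $\|\varphi\|_l$ be the sum of the norms of all products of at most $l$ factors $\Pi_1,\Pi_2,p$ applied to $\varphi$. Squaring (3.4) gives $\|\varphi\|_1\le C(\|H_0\varphi\|+\|\varphi\|)$.

The expression (3.3) makes sense for all angular momenta. It differs from $H_0$ by $\tilde\Delta$ times a first-order admissible operator, plus a bounded term of order $h$. For small $\delta_0$, it therefore satisfies the same estimate in the tube. Commuting it with products of $\Pi_1,\Pi_2,p$ gives

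$$
\|\varphi\|_{l+1}\le C_l(\|H\varphi\|_l+\|\varphi\|_l).
$$

The range of $\mathsf P$ is invariant under $H$. Induction with nested cutoffs in the tube therefore gives

$$
\|\chi\psi\|_l\le C_l\|\tilde\chi\mathsf P\|\,\|\psi\|,\qquad \psi\in\operatorname{Ran}\mathsf P. \tag{A.2}
$$

The same three arguments apply to $H_0$ on $\mathbb R^3$, with $\tilde\Delta/(1+y)$ used in the second.

Now choose $\chi$ supported in the tube and equal to one near the region where the states concentrate. Equations (3.7) and (A.2) show that $\mathcal T\chi$ intertwines $H_0$ with $H$, up to $O(h^2)$ in norm, on the spectral subspace of $H_0$ for $[-\varepsilon_1,\varepsilon_1]$. The map $\mathcal T^\dagger\chi$ does the converse. Both maps preserve norms up to $O(h)$.

**Counting.** We use the argument of Davis and Kahan [18]. Let $K$ and $K'$ be self-adjoint, and let $\mathsf Q$ be the spectral projector of $K$ onto a bounded interval $I$. Suppose that a bounded map $\Phi$ satisfies, on $\operatorname{Ran}\mathsf Q$,

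$$
\|\Phi\psi\|\ge\tfrac12\|\psi\|,\qquad \|(K'\Phi-\Phi K)\psi\|\le\epsilon\|\psi\|.
$$

Let $\mathsf Q'$ be the projector of $K'$ onto $I+[-3\epsilon,3\epsilon]$, and put $\Xi=(1-\mathsf Q')\Phi\mathsf Q$. Shift both operators so that $I=[-L,L]$. Then

$$
(L+3\epsilon)\|\Xi\|\le\|K'\Xi\|\le L\|\Xi\|+\epsilon,
$$

so $\|\Xi\|\le\frac13$. Hence $\mathsf Q'\Phi$ is injective on $\operatorname{Ran}\mathsf Q$, and $\operatorname{rank}\mathsf Q'\ge\operatorname{rank}\mathsf Q$.

We apply this with $\epsilon=O(h^2)$. Since $H_0^2\ge\mathfrak m^2-Ch$, the operator $H_0$ has a fixed gap around zero, and therefore so does $H$. Next take $I=[0,\varepsilon]$, in both directions. The counting functions of the positive spectra obey

$$
\mathcal N_H(\varepsilon)\le\mathcal N_{H_0}(\varepsilon+Ch^2),\qquad \mathcal N_{H_0}(\varepsilon)\le\mathcal N_H(\varepsilon+Ch^2),\qquad \varepsilon\le\varepsilon_1.
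$$

The function $\mathcal N_{H_0}$ is finite in this range by Section 3.2. This proves discreteness and the ordered correspondence. A slight increase of $r_1$ takes care of the upper edge when the correspondence is combined with (3.12).

## Appendix B. The Second-Order Matrix Element

In the construction of $W$, each commutator of $p$ with a coefficient costs a factor $h$ and preserves the weight. At order $h^2$, such commutators arise only from reordering $V$ and from $[S_1,H_0]$. The leading terms of both have nonzero weight. The leading symbol of $W$ can therefore be computed with $\xi$ and $p$ treated as numbers.

At $\xi=p=0$, we have $g_2=0$, and (3.3) reduces to the radial operator on the equator. In physical units, that operator has an approximate eigenvalue

$$
E^\perp=\mathcal A_\ell m_n+\frac hR\langle u_s|W(0,0)|u_s\rangle+O(h^2/R).
$$

The matrix element is a smooth function of $\rho_\ell^2$, including at zero. It is thus enough to compute it at fixed $\rho_\ell>0$, where ordinary oscillator perturbation theory applies. The two constructions give the same expansion. Indeed, their normalized approximate eigenfunctions have overlap tending to one, so the energies agree up to the order of the residuals.

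Use units in which $\lambda=1$. Write $\rho=\sin(x_\ell+x)$, where $x$ is the proper distance from the guiding line. The radial equation is

$$
T\varphi=\frac{E^\perp}{\mathcal A}\varphi,\qquad T=-i\alpha_1\partial_x+\alpha_2X+\beta m,\qquad X=\frac{q(\rho^2-\rho_\ell^2)}{2\rho}.
$$

The first three derivatives of $X$ at $x=0$ are

$$
X_1=q_\ell,\qquad X_2=-\frac q{\rho_\ell},\qquad X_3=q_\ell\left(2+\frac{3\mathcal C_\ell^2}{\rho_\ell^2}\right).
$$

On $\Sigma_3=\sigma$, we have $T^2-m^2=-\partial_x^2+X^2+\sigma X'$. Let $\mathsf n=n-\sigma/2$, which is the oscillator number plus one half. First order in the even perturbations and second order in the odd ones give the eigenvalue

$$
2nq_\ell+\frac{X_3}{2q_\ell}\left(\mathsf n^2+\frac14+\sigma\mathsf n\right)
+\frac{X_2^2}{q_\ell^2}\left[\frac38\left(\mathsf n^2+\frac14\right)-\frac{15}8\left(\mathsf n^2+\frac7{60}\right)-\frac32\sigma\mathsf n-\frac14\right].
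$$

The first parenthesis equals $n^2$ and the square bracket equals $-\frac32n^2$. The eigenvalue is therefore

$$
2nq_\ell-\frac{n^2(3+\mathcal C_\ell^2)}{2\mathcal C_\ell^2}. \tag{B.1}
$$

To leading order, $\langle x^2\rangle=\mathsf n/q_\ell$. The mean force vanishes, $\langle2XX'+\sigma X''\rangle=0$, which gives $\langle x\rangle=-X_2(3\mathsf n+\sigma)/(2q_\ell^2)$. In the eigenstate of $T$, the mean of $\sigma$ is $\bar\sigma=s\langle\beta\rangle=sm/m_n$ to leading order. Hence

$$
\langle x\rangle=\frac{3n-\bar\sigma/2}{2q_\ell\rho_\ell\mathcal C_\ell},\qquad \langle x^2\rangle=\frac{n-\bar\sigma/2}{q_\ell}. \tag{B.2}
$$

To the required order, $E^\perp/\mathcal A_\ell$ is an eigenvalue of $T+m_n(1-\mathcal A_\ell/\mathcal A)$, where

$$
1-\frac{\mathcal A_\ell}{\mathcal A}=\frac{\rho_\ell}{2\mathcal A_\ell}\,x+\left(\frac{\mathcal C_\ell}{4\mathcal A_\ell}-\frac{\rho_\ell^2}{4\mathcal A_\ell^2}\right)x^2+O(x^3).
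$$

The first-order shift follows from (B.2).

The second-order shift is that of a linear potential $\mathcal Fx$, with $\mathcal F=m_n\rho_\ell/(2\mathcal A_\ell)$, in a uniform magnetic field. The usual boost with velocity $u=\mathcal F/q_\ell$ removes the linear potential and gives the energy $[m^2(1-u^2)+2nq_\ell(1-u^2)^{3/2}]^{1/2}$. The second-order shift is thus $-\frac12u^2(m_n+nq_\ell/m_n)$.

Collecting the three contributions, we obtain

$$
\begin{aligned}
E^\perp={}&\mathcal A_\ell m_n-\frac{\mathcal A_\ell n^2(3+\mathcal C_\ell^2)}{4m_n\mathcal C_\ell^2}-\frac{m_n\rho_\ell^2(m_n^2+nq_\ell)}{8\mathcal A_\ell q_\ell^2}\\
&+\frac{m_n}{4q_\ell}\left[\frac{3n-\bar\sigma/2}{\mathcal C_\ell}+\left(\mathcal C_\ell-\frac{\rho_\ell^2}{\mathcal A_\ell}\right)\left(n-\frac{\bar\sigma}2\right)\right]+O(h^2).
\end{aligned}
$$

This expression is regular on the axis. Restoring $\lambda$ and adding $E^\perp-\mathcal A_\ell m_n$ to (3.15) gives (3.17).
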